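\documentclass[twocolumn]{article}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}
\title{Kuperberg's linearity theorem follows from linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg proved that a finite, connected, semisimple, rigid monoidal
category or 2-category supplies its own ground field, over which its morphism
spaces are finite-dimensional. We give a short proof of the whole theorem,
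including its statements about the separable closure. We define the field at
the outset and consider a shortest linear relation between the endomorphisms
of the identity acting on the left and on the right. This one step gives both
finiteness and separability, in every characteristic and without Galois groups.
\end{abstract}

\section{Introduction}
\label{s:intro}

The background for this article is the language of abelian and monoidal
categories, as in Chapters 1, 2, and 4 of the book by Etingof, Gelaki,
Nikshych, and Ostrik \cite{EGNO}. In the usual theory of fusion categories
\cite{ENO}, a ground field is part of the data. Kuperberg \cite{Kuperberg}
discovered that it can be recovered from the other axioms.

In his terminology, a simple object of a $k$-linear category is \emph{strongly
simple} when its only endomorphisms are scalars, and a semisimple category is
\emph{strongly semisimple} when all of its simple objects are of this kind.
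Folding and connectedness are reviewed in Section~\ref{s:semi}. Our purpose is
to give a simpler proof of his main result.

\begin{theorem}[Kuperberg]
\label{th:main}
Suppose that the 2-category $\cC$ is semisimple, rigid, and connected, and that
its simple 1-morphisms fall into finitely many isomorphism classes. Then there
is a field $k$, with separable closure $k_s$, such that:
\begin{enumerate}
\item[(i)] $\cC$ is $k$-linear, and every space of 2-morphisms has finite
dimension over $k$.
\item[(ii)] $k_s \otimes \cC$ is a folded form of a semisimple $k_s$-linear
2-category whose 1-identities are strongly simple.
\item[(iii)] $k_s \otimes \cC$ is strongly semisimple, provided that $\cC$ has
no inseparable extensions of $k$.
\end{enumerate}
\end{theorem}

We need only the weakest reading of the proviso in (iii), namely that the
center of $\End_2(V)$ is separable over $k$ for each simple 1-morphism $V$.

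The original proof is the only one that we know of. It attaches a compositum of
two fields to each simple 1-morphism, shows that these composita are separable,
and shows that they are closed under duality and amalgamation. It then
represents them by double cosets of absolute Galois groups, assembles the
double cosets into larger groups, and identifies the fixed fields of those
groups with each other to obtain $k$.

We replace all of these steps by the following argument, described here for a
monoidal category with a simple identity $I$. Let $k$ consist of those
$a \in \End(I)$ such that $a \otimes 1_V = 1_V \otimes a$ for every $V$.
Consider a shortest relation
\[ \sum_i a_i \otimes 1_W \otimes x_i = 0, \qquad a_i, x_i \in \End(I), \]
that holds for all $W$, scaled so that one $a_i$ equals 1. If we apply it to
$V \otimes W$, the coefficients $a_i$ appear to the left of $V$. If we apply it
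to the factor $W$ alone, they appear to the right of $V$. The difference is a
shorter relation, and rigidity forces its coefficients to vanish. So each $a_i$
lies in $k$. It follows that $\End(I) \otimes_k \End(I)$ embeds in a finite
product of finite extensions of $\End(I)$, which makes $\End(I)$ both finite
and separable over $k$.

The use of a shortest relation goes back to Artin's treatment of fixed fields
\cite{Artin}, and Theorem~\ref{th:embed} below is a relative of the
Jacobson--Bourbaki correspondence \cite{Jacobson}, especially in Sweedler's
form \cite{Sweedler}. The closest precedent is due to Etingof
\cite[Prop.~2.10]{Etingof}. For a suitable bimodule $P$ over a field, he
subtracts two versions of a minimal polynomial on $P \otimes P$ to show that
its coefficients commute with $P$. We make the same subtraction in a
2-category, with arbitrary linear relations in place of polynomials. This
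bounds the degree of the whole extension at once. Lemmas~\ref{l:fin} and
\ref{l:cancel} are the cases that we need of \cite[Lemmas 3.2 and
3.3]{Kuperberg}, and we prove them directly. None of these earlier results is
assumed.

Two examples show what the argument does. First, let $\Gamma$ be a finite group
of automorphisms of a field $L$, and let $L_\gamma$ be the bimodule $L$ with
its right action twisted by $\gamma \in \Gamma$. Finite direct sums of the
$L_\gamma$ form a semisimple, rigid monoidal category with $k = L^\Gamma$. Our
embedding is the familiar map $L \otimes_k L \to \prod_{\gamma} L$, and it
yields Artin's inequality $[L:L^\Gamma] \le |\Gamma|$.

Second, make the same construction with $L = \Q(t)$ and the infinite group
generated by $t \mapsto t+1$. Now $k = \Q$. The map is still injective, but its
target is an infinite product, and $L$ has infinite degree over $k$.

\section{Semisimple categories}
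\label{s:semi}

We keep the notation of \cite{Kuperberg} and suppress associators and unitors.
The identity of an object $A$ is $I_A$, and the composite of
$V \in \Hom_1(A,B)$ with $W \in \Hom_1(B,C)$ is $V \otimes W$. For 2-morphisms,
$f \otimes g$ is the horizontal composite and $fg$ is the vertical one. We call
$\cC$ \emph{semisimple} if each $\Hom_1(A,B)$ is an abelian category whose
objects are finite direct sums of simple ones, and $\otimes$ is biadditive. By
Schur's lemma, $\End_2(V)$ is a division ring when $V$ is simple.

Put $k_A = \End_2(I_A)$. If $a \in k_A$, $b \in k_B$, and $f:V \to W$ is a
morphism of $\Hom_1(A,B)$, then the interchange law gives
\begin{equation}
\label{e:nat}
(a \otimes 1_W \otimes b)f = a \otimes f \otimes b = f(a \otimes 1_V \otimes b).
\end{equation}
In other words, $a \otimes 1_V \otimes b$ is natural in $V$. In particular it
is central in $\End_2(V)$, and $k_A$ is commutative. Naturality also shows that
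an equation between sums of such endomorphisms holds for all $V$ once it holds
for simple $V$.

Since $k_A$ is commutative, its primitive idempotents cut $I_A$ into simple
summands. The \emph{unfolded form} of $\cC$ has an object $(A,e)$ for each such
idempotent $e$. Its 1-morphisms from $(A,e)$ to $(B,e')$ are those $V$ with
$e \otimes 1_V \otimes e' = 1_V$, and its 1-identities are the simple summands
just described. By \eqref{e:nat}, $\Hom_1(A,B)$ is the direct sum of these
blocks. They compose like the entries of matrices, and duality transposes them
\cite[\S4.3]{EGNO}. One says that $\cC$ is a \emph{folded form} of the new
2-category.

We call $\cC$ \emph{connected} if the objects of its unfolded form, with an
edge for each non-zero 1-morphism, make a connected graph. (Unfolding first is
necessary to exclude examples such as
$\mathrm{Vec}_{\F_2} \times \mathrm{Vec}_{\F_3}$.) The hypotheses of
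Theorem~\ref{th:main} pass to the unfolded form, and its conclusions pass back
by summing over blocks. So from now on $\cC$ satisfies those hypotheses and has
simple 1-identities. Each $k_A$ is then a field. If $V,W \in \Hom_1(A,B)$, we
regard $\Hom_2(V,W)$ as a $k_A$-vector space by the \emph{left} action
$f \mapsto a \otimes f$.

Define $k$ to be the ring of all families
$\lambda = (\lambda_A) \in \prod_A k_A$ such that
\begin{equation}
\label{e:k}
\lambda_A \otimes 1_V = 1_V \otimes \lambda_B
\end{equation}
for all $A$, $B$, and $V \in \Hom_1(A,B)$. As noted above, it is enough to test
simple $V$.

\begin{lemma}
\label{l:field}
The ring $k$ is a field, and $\cC$ is $k$-linear.
\end{lemma}

\begin{proof}
If $V \ne 0$, then \eqref{e:k} shows that one of $\lambda_A$ and $\lambda_B$
cannot be zero while the other is invertible. By connectedness, every component
of a non-zero $\lambda \in k$ is invertible, and the inverses again satisfy
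\eqref{e:k}. So $k$ is a field.

For a morphism $f$ of $\Hom_1(A,B)$, set
$\lambda f = \lambda_A \otimes f$. This equals $f \otimes \lambda_B$ by
\eqref{e:nat} and \eqref{e:k}. Vertical composition is bilinear by
\eqref{e:nat}, and horizontal composition is bilinear because
$\lambda_A \otimes f \otimes g = f \otimes \lambda_B \otimes g$.
\end{proof}

Each $k_A$ is thus an extension of $k$ by the map $\lambda \mapsto \lambda_A$.

\begin{remark}
Any field over which $\cC$ is linear embeds in $k$, so $k$ is the best possible
choice. For a monoidal category, it is the endomorphism field of the identity
in the Drinfeld center; see \cite{KZ,Sanford}.
\end{remark}

\section{Rigidity}
\label{s:rigid}

Rigidity means that every 1-morphism has a dual on each side. In particular,
$V \in \Hom_1(A,B)$ comes with ${}^*V \in \Hom_1(B,A)$ and 2-morphisms
\[ c_V:I_B \to {}^*V \otimes V, \qquad d_V:V \otimes {}^*V \to I_A \]
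such that $(d_V \otimes 1_V)(1_V \otimes c_V) = 1_V$. We will use only that
$c_V$ and $d_V$ are non-zero when $V$ is simple. One consequence is that
${}^*V \ne 0$, so that any object can be reached from any other by a directed
chain of simple 1-morphisms.

\begin{lemma}
\label{l:fin}
For simple $V \in \Hom_1(A,B)$, the dimension of $\End_2(V)$ over $k_A$ is
finite.
\end{lemma}

\begin{proof}
The map $f \mapsto d_V(f \otimes 1_{{}^*V})$ is $k_A$-linear by \eqref{e:nat},
and it is injective because every non-zero $f$ is invertible. It takes values
in $\Hom_2(V \otimes {}^*V,I_A)$, whose dimension is the multiplicity of $I_A$
in $V \otimes {}^*V$.
\end{proof}

\begin{lemma}
\label{l:cancel}
Let $V \in \Hom_1(A,B)$ be simple, let $W \in \Hom_1(B,C)$, and let
$g_1,\dots,g_n \in \End_2(W)$ be linearly independent over $k_B$. If
$f_1,\dots,f_n \in \End_2(V)$ satisfy $\sum_i f_i \otimes g_i = 0$, then every
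$f_i$ is zero.
\end{lemma}

\begin{proof}
Suppose that $f_j \ne 0$. Then $f_j$ is invertible, so
$(1_{{}^*V} \otimes f_j)c_V \ne 0$. Its source $I_B$ is simple, so by
semisimplicity it has a left inverse $p$. Put
\[ b_i = p(1_{{}^*V} \otimes f_i)c_V \in k_B. \]
Then
\[ b_i \otimes g_i
 = (p \otimes 1_W)(1_{{}^*V} \otimes f_i \otimes g_i)(c_V \otimes 1_W). \]
Summing over $i$ gives $\sum_i b_i \otimes g_i = 0$. Since $b_j = 1$, this
contradicts independence.
\end{proof}

\section{Linear algebra}
\label{s:linear}

We now prove the embedding theorem and deduce Theorem~\ref{th:main} from it.
Fix an object $C$. For each object $A$, let $G_A$ be the direct sum of one
simple 1-morphism from each isomorphism class in $\Hom_1(A,C)$. Then
$\End_2(G_A)$ is a finite product of division rings. Its center $Z_A$ is a
finite product of fields, and $\dim_{k_A} Z_A < \infty$ by Lemma~\ref{l:fin}.

\begin{theorem}
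\label{th:embed}
For every object $A$, the $k_A$-algebra homomorphism
\[ k_A \otimes_k k_C \to Z_A, \qquad
   a \otimes_k x \mapsto a \otimes 1_{G_A} \otimes x \]
is injective.
\end{theorem}

\begin{proof}
The map is well defined by \eqref{e:nat} and \eqref{e:k}. For $x \in k_C$,
write $x^A = 1_{G_A} \otimes x$. We must show that if $x_1,\dots,x_n \in k_C$
are linearly independent over $k$, then for every $A$ the elements
$x_1^A,\dots,x_n^A$ are linearly independent over $k_A$.

Take a counterexample with $n$ as small as possible, and call $A$
\emph{dependent} if $x_1^A,\dots,x_n^A$ are linearly dependent. By minimality,
$x_1^A,\dots,x_{n-1}^A$ are independent for every $A$. So for each dependent
$A$ there are unique coefficients $a_{i,A} \in k_A$ such that
\begin{equation}
\label{e:rel}
1_W \otimes x_n = \sum_{i<n} a_{i,A} \otimes 1_W \otimes x_i
\end{equation}
for $W = G_A$. By naturality, \eqref{e:rel} then holds for all
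$W \in \Hom_1(A,C)$.

Let $A$ be dependent and let $V \in \Hom_1(A,B)$ be simple. Putting
$W = V \otimes G_B$ in \eqref{e:rel}, we obtain
\begin{equation}
\label{e:left}
1_V \otimes x_n^B = \sum_{i<n} (a_{i,A} \otimes 1_V) \otimes x_i^B.
\end{equation}
Since $1_V \ne 0$, Lemma~\ref{l:cancel} shows that $B$ is dependent too.
Tensoring its relation on the left with $1_V$, we obtain
\begin{equation}
\label{e:right}
1_V \otimes x_n^B = \sum_{i<n} (1_V \otimes a_{i,B}) \otimes x_i^B.
\end{equation}
The difference of \eqref{e:left} and \eqref{e:right} involves only the
independent elements $x_1^B,\dots,x_{n-1}^B$. So Lemma~\ref{l:cancel} gives
\[ a_{i,A} \otimes 1_V = 1_V \otimes a_{i,B} \qquad (i<n). \]

By connectedness every object is dependent, and the last equation says that
each family $a_i = (a_{i,A})$ belongs to $k$. Now \eqref{e:rel} with $A = C$
and $W = I_C$ reads $x_n = \sum_{i<n} a_i x_i$. This contradicts the
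independence of $x_1,\dots,x_n$ over $k$.
\end{proof}

\begin{corollary}
\label{c:sep}
For every object $C$, the extension $k_C/k$ is finite and separable.
\end{corollary}

\begin{proof}
Take $A = C$ in Theorem~\ref{th:embed}. Comparing dimensions over $k_C$ gives
\[ [k_C:k] \le \dim_{k_C} Z_C < \infty. \]
If $x \in k_C$ has minimal polynomial $q$ over $k$, then the ring
$k_C[t]/(q) \cong k_C \otimes_k k(x)$ embeds in $Z_C$, so it has no non-zero
nilpotents. Hence $x$ is a simple root of $q$, which means that it is separable
over $k$.
\end{proof}

To change the base field, we use two textbook facts. First, if $F/k$ is a
finite extension, then $k_s \otimes_k F$ is a finite product of finite
extensions $F_j$ of $k_s$. Each $F_j$ is separably closed, and each equals
$k_s$ if $F/k$ is separable. Second, a finite-dimensional central simple
algebra over a separably closed field is a matrix algebra over that field
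\cite[\S2.2]{GS}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{l:field}, $\cC$ is $k$-linear. Every space of 2-morphisms is a
finite direct sum of spaces $\End_2(V)$ with $V$ simple, and these have finite
dimension over $k$ by Lemma~\ref{l:fin} and Corollary~\ref{c:sep}. This
proves (i).

As usual, $k_s \otimes \cC$ is formed by tensoring each space of 2-morphisms
with $k_s$ over $k$ and then adjoining images of idempotents. Let $V$ be simple
in $\cC$, let $D = \End_2(V)$, and let $F$ be the center of $D$. By the two
facts above,
\[ k_s \otimes_k D \cong \prod_j F_j \otimes_F D \cong \prod_j \Mat_m(F_j), \]
where $m^2 = \dim_F D$. So in $k_s \otimes \cC$ we have
$V \cong \bigoplus_j V_j^{\oplus m}$ with $\End_2(V_j) = F_j$. There are no
non-zero 2-morphisms between different $V_j$, nor between summands that come
from non-isomorphic $V$. Each Hom category of $k_s \otimes \cC$ is therefore a
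finite direct sum of categories of finite-dimensional vector spaces over the
fields $F_j$. In particular it is semisimple, with simple objects $V_j$, and
these are strongly simple whenever $F/k$ is separable. This proves (iii).

If $V = I_A$, then $F = k_A$, which is separable over $k$ by
Corollary~\ref{c:sep}. Thus the simple summands of $I_A$ in $k_s \otimes \cC$
are always strongly simple. They are the 1-identities of the unfolded form,
which proves (ii).
\end{proof}

\begin{remark}
The proof needs only that each category $\Hom_1(A,B)$ has finitely many simple
objects up to isomorphism. The set of objects of $\cC$ may be infinite.
\end{remark}

\section{Questions}
\label{s:questions}

Kuperberg asked whether the inseparable extensions excluded in (iii) can
actually occur \cite[Question 5.1]{Kuperberg}. Kong and Zheng
\cite[Prop.~5.9]{KZ} have since shown that in a multifusion category over any
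field, every endomorphism algebra is separable over the endomorphisms of the
identity in the Drinfeld center. They assume linearity and finite dimension.
Once (i) is known, their result applies to $\cC$ with all of its objects folded
into one, so the proviso in (iii) always holds for our field $k$.

A second problem concerns duals. Our argument never uses that the same
1-morphism ${}^*V$ appears in both $c_V$ and $d_V$. When the 1-identities are
simple, it therefore proves Theorem~\ref{th:main} with rigidity weakened to a
condition on fusion rules: for each simple $V \in \Hom_1(A,B)$, the identity
$I_B$ is a summand of some $U \otimes V$, and $I_A$ is a summand of some
$V \otimes U'$. The following is a form of \cite[Conjecture 5.2]{Kuperberg}.

\begin{question}
Must a finite, connected, semisimple 2-category with simple 1-identities be
rigid if it satisfies this condition?
\end{question}

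Etingof and Penneys \cite{EP} give a positive answer for braided $k$-linear
categories with finite-dimensional morphism spaces and $\End(I) = k$. We do not
know the answer in general, but the proof above shows that any counterexample
is linear over a field, with finite-dimensional spaces of 2-morphisms.

\begin{thebibliography}{99}

\bibitem{Artin}
Emil Artin, \emph{Galois theory}, second ed., Notre Dame Mathematical Lectures,
no.~2, 1944.

\bibitem{Etingof}
Pavel Etingof, \emph{Galois bimodules and integrality of PI comodule algebras
over invariants}, arXiv:1306.3821.

\bibitem{EGNO}
Pavel Etingof, Shlomo Gelaki, Dmitri Nikshych, and Victor Ostrik, \emph{Tensor
categories}, Mathematical Surveys and Monographs, vol.~205, American
Mathematical Society, 2015.

\bibitem{ENO}
Pavel Etingof, Dmitri Nikshych, and Viktor Ostrik, \emph{On fusion categories},
arXiv:math/0203060.

\bibitem{EP}
Pavel Etingof and David Penneys, \emph{Rigidity of non-negligible objects of
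moderate growth in braided categories}, arXiv:2412.17681.

\bibitem{GS}
Philippe Gille and Tam\'as Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge University Press, 2006.

\bibitem{Jacobson}
Nathan Jacobson, \emph{An extension of Galois theory to non-normal and
non-separable fields}, Amer. J. Math. \textbf{66} (1944), 1--29.

\bibitem{KZ}
Liang Kong and Hao Zheng, \emph{Semisimple and separable algebras in
multi-fusion categories}, arXiv:1706.06904.

\bibitem{Kuperberg}
Greg Kuperberg, \emph{Finite, connected, semisimple, rigid tensor categories
are linear}, arXiv:math/0209256.

\bibitem{Sanford}
Sean Sanford, \emph{Fusion categories over non-algebraically closed fields},
arXiv:2401.02354.

\bibitem{Sweedler}
Moss Sweedler, \emph{The predual theorem to the Jacobson--Bourbaki theorem},
Trans. Amer. Math. Soc. \textbf{213} (1975), 391--406.

\end{thebibliography}

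\end{document}
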